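\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\SR}{\mathsf{SR}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of effective Doob consistency]
{A Short Proof of Effective Doob Consistency for Schnorr Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Effective Doob Consistency Theorem of Huttegger, Walsh, and Zaffora Blando, according to which Bayesian posteriors are consistent at Schnorr random parameters and along Schnorr random pairs of parameters and samples. We show that both assertions follow from the convergence of a series indexed by one computable set of finite samples. The proof needs no martingale convergence theorem and no form of van Lambalgen's Theorem. It also removes all effectivity assumptions on the map which recovers the parameter from the sample.
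\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A Bayesian posterior is consistent at a parameter if, on data generated by that parameter, it comes to concentrate near it. Doob \cite{Doo49} proved that consistency holds outside a set of prior probability zero whenever the parameter can be recovered measurably from the infinite sample. The exceptional set can be topologically large (\cite{Fre65}, \cite{DF86}), and so one wants to know which individual parameters avoid it.

For computable models, Huttegger, Walsh, and Zaffora Blando \cite[Theorem 1.9]{HWZ25} proved that the Schnorr random parameters do. The purpose of this paper is to give a simpler proof of their theorem. We first describe the setting, which is theirs.

\emph{Parameters and samples}. The prior $p$ is a Borel probability measure on a Polish space $\Omega$ of parameters. The sample space $\X$ consists of the paths through a tree $T\subseteq\mathbb{N}^{<\mathbb{N}}$. We write $x_n$ for the initial segment of $x$ of length $n$, and $[\sigma]$ for the cylinder of paths extending $\sigma$. For a measure $a$ on $\X$, we shorten $a([\sigma])$ to $a(\sigma)$.

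\emph{Likelihood and joint distribution}. The likelihood $\theta\mapsto p(\cdot\mid\theta)$ measurably assigns finite Borel measures on $\X$ to parameters, and $p$-a.s.\ these are probability measures. The joint distribution $\mu$ on $\Omega\times\X$ is determined by $\mu(A\times B)=\int_A p(B\mid\theta)\,dp(\theta)$.

\emph{Posterior}. Given $\sigma$ in $T$, the posterior probability of a Borel set $A\subseteq\Omega$ is
\begin{equation}\label{eqn:post}
p(A\mid\sigma)=\frac{\mu(A\times[\sigma])}{\mu(\Omega\times[\sigma])},
\end{equation}
which is read as zero if the denominator vanishes.

\begin{defn}[Effective assumptions]\label{defn:assum}
The following are in force throughout:\footnote{See \cite{HR09} and \cite{HWZ24} for computable Polish spaces, c.e.\ opens, and the computable structure on $L_1$. A probability measure is computable if the measures of the c.e.\ opens are uniformly left-c.e.}
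\begin{enumerate}[leftmargin=*]
\item Both the Polish space $\Omega$ and the prior $p$ are computable.
\item The tree $T$ is computable and has no dead ends.
\item The functions $p(\sigma\mid\cdot)$, for $\sigma$ in $T$, are uniformly computable points of $L_1(p)$.
\end{enumerate}
\end{defn}
\noindent These make $\mu$ computable as well (Proposition~\ref{prop:joint}).

Let $\nu$ be a computable probability measure on a computable Polish space $Y$. Call $g:Y\to[0,\infty]$ \emph{lsc} if the sets $\{g>q\}$, for rational $q$, are uniformly c.e.\ open. If moreover $\int g\,d\nu$ is a computable real, then $g$ is an \emph{$L_1(\nu)$ Schnorr test}, or for short a \emph{test}. Here and below, computable reals are finite.

\begin{defn}[Schnorr randomness]\label{defn:random}
The set $\SR^\nu$ of \emph{Schnorr $\nu$-random} points consists of those $y$ in $Y$ at which every test is finite.\footnote{By \cite[Theorem 3.5]{Miy13}, this agrees with the definition by sequential tests: $y$ is outside $\bigcap_n U_n$ whenever the $U_n$ are uniformly c.e.\ open and have uniformly computable measures $\nu(U_n)\leq 2^{-n}$. Both forms are used in \cite{HWZ25}.}
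\end{defn}

To speak of the likelihood at an individual parameter, one has to choose a version of it. We adopt the convention of \cite[Definition 1.6]{HWZ25}, which allows $p(\sigma\mid\cdot)$ to be any version that is a difference of two $L_1(p)$ Schnorr tests.

\begin{defn}[Computable consistency]\label{defn:con}
A parameter $\theta$ is \emph{computably consistent} if $p(\cdot\mid\theta)$ is a probability measure on $\X$, and this measure gives probability one to $\{x:\lim_n p(U\mid x_n)=I_U(\theta)\}$ for each c.e.\ open $U\subseteq\Omega$ with $p(U)$ computable.
\end{defn}

We prove the theorem in the following form.

\begin{thm}[Effective Doob Consistency Theorem]\label{thm:doob}
Suppose that some Borel function $f:\X\to\Omega$ satisfies $f(x)=\theta$ for $\mu$-almost all $(\theta,x)$. Then:
\begin{enumerate}[leftmargin=*]
\item\label{thm:doob:pairs} If $(\theta,x)$ is in $\SR^\mu$ and $U\subseteq\Omega$ is c.e.\ open with $p(U)$ computable, then $\lim_n p(U\mid x_n)=I_U(\theta)$.
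\item\label{thm:doob:param} Every $\theta$ in $\SR^p$ is computably consistent.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.9]{HWZ25} the same two conclusions are drawn from a more demanding hypothesis. It asks for uniformly computable continuous $f_n:\X\to\Omega$ such that (i) $\lim_n f_n(x)=\theta$ for $\mu$-almost all $(\theta,x)$, and (ii) the preimages under the $f_n$ of the members of a $p$-computable basis are uniformly c.e.\ open and uniformly effectively closed. Given (i), take $f=\lim_n f_n$ on the Borel set where the limit exists, and let $f$ be constant elsewhere. Thus Theorem~\ref{thm:doob} contains their theorem, and neither (ii) nor the computability of the $f_n$ is needed.

The idea of the proof is this. Let $A$ be whichever of $U$ and $\Omega\setminus U$ contains $\theta$. The posterior odds against $A$ are a ratio of two mutually singular computable measures on $\X$. From this we obtain a computable set $W\subseteq T$ such that $\sum_{\sigma\in W}\mu(A\times[\sigma])$ is a computable real, and such that the odds tend to zero along any sample with only finitely many initial segments in $W$. Now $\mu(A\times[\sigma])$ is both the $\mu$-integral of $I_{A\times[\sigma]}$ and the $p$-integral of $I_A\cdot p(\sigma\mid\cdot)$. It follows that the sums of these functions over $W$ are finite at Schnorr random points. The first sum gives (\ref{thm:doob:pairs}), and the second gives (\ref{thm:doob:param}) by the Borel--Cantelli Lemma.

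The original proof, in \cite[\S\S2--4]{HWZ25}, develops a theory of $\Sigma^0_2$ classes of computable measure, selects level sets by the Effective Baire Category Theorem, and shows that $I_{f^{-1}(U)}$ is $L_1$ computable. It then obtains (\ref{thm:doob:pairs}) from Doob's Maximal Inequality and L\'evy's Upward Theorem, and passes to (\ref{thm:doob:param}) by a result of van Lambalgen type on the sections of $\SR^\mu$. Several of these steps have independent interest, but none of them is used here. Two preliminary statements are common to both proofs, and we prove them afresh in \S\ref{sec:model}.

The closest antecedent of our method is the work of Takahashi (\cite[Theorem 6.1]{Tak11}, \cite[Theorem 3.4]{Tak23}), who proved the analogue of Theorem~\ref{thm:doob} for Martin-L\"of randomness on Cantor space, likewise with $f$ merely measurable. The route from $f$ to mutual singularity, and from there to likelihood ratios, is found in his work. He uses the fact, which he traces to Martin-L\"of, that mutually singular computable measures share no random point (see also \cite[Theorem 8.6]{BGHRS11}), and he reaches individual parameters through the sections of the set of random pairs. For Schnorr randomness the tests must have computable integrals, and the set $W$ is built to secure this for pairs and parameters at once.

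The tools also have precedents. Proposition~\ref{prop:series} is an effective form of Beppo Levi's theorem on series. It belongs to the constructive integration theory of Bishop and Cheng \cite{BC72}, whose ties to Schnorr randomness are surveyed in \cite{Rut18}, and it is close to results in \cite{Miy13}, \cite{PRS14}, and \cite{Rut13}. The set $W$ is a total Solovay test in the sense of Downey and Griffiths \cite{DG04}, and we bound its weight by the first-passage argument familiar from Ville's inequality \cite{Vil39}. Convergence of martingales at Schnorr random points is treated in much greater generality in \cite{Rut13} and \cite{HWZ24}. We do not rely on those theorems: from computable analysis we take only the three basic facts listed at the start of \S\ref{sec:series}.

In \S\ref{sec:series} we prove the result on series, and in \S\ref{sec:model} we check the two properties of the model that we need. We construct $W$ in \S\ref{sec:singular} and prove Theorem~\ref{thm:doob} in \S\ref{sec:proof}.

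\section{Series and Schnorr randomness}\label{sec:series}

Fix a computable probability measure $\nu$ on a computable Polish space $(Y,d)$. The following facts are standard, and each holds uniformly in the indices involved.
\begin{enumerate}[label=(\Alph*), ref=\Alph*, leftmargin=*]
\item\label{fact:int} The integral of an lsc function is left-c.e.\ (\cite[Proposition 4.3.1]{HR09}).
\item\label{fact:approx} An lsc function $h$ is the supremum of a non-decreasing computable sequence of computable continuous functions $u_s:Y\to[0,s]$.\footnote{Let $u_s(y)$ be the largest of $0$ and the numbers $\min(q,\,s,\,s\cdot(r-d(c,y)))$, taken over the finitely many triples $(c,r,q)$ for which the ball $B(c,r)$ has been enumerated into $\{h>q\}$ by stage $s$.}
\item\label{fact:diff} A computable point of $L_1(\nu)$ is $\nu$-a.s.\ equal to a difference of two tests (\cite[Theorem 4.3]{Miy13}).\footnote{To see the uniformity, write the point as the telescoping sum of a fast Cauchy sequence of rational step functions. Add up the positive parts and the negative parts of the terms separately, after replacing each step by a c.e.\ open which differs from it by a null set.}
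\end{enumerate}
We also use two elementary remarks on reals. If two left-c.e.\ reals have a computable sum, then both are computable, uniformly. And a series whose $k$-th term is uniformly computable and $O(2^{-k})$ has a computable sum. For instance, (\ref{fact:int}) and the first remark, applied to $u_s$ and $s-u_s$, show that the integrals of the functions in (\ref{fact:approx}) are uniformly computable.

\begin{defn}\label{defn:diff}
A function $F$ on $Y$ is a \emph{$\nu$-difference} if there are tests $g,h$ with $F=g-h$ on $\SR^\nu$. A sequence of $\nu$-differences is \emph{computable} if indices for such tests and their integrals can be computed.
\end{defn}
\noindent We calculate with $\nu$-differences only on the measure one set $\SR^\nu$, where they are finite. Their integrals are uniformly computable. If $U$ is c.e.\ open with $\nu(U)$ computable, then $I_U$ and $I_{Y\setminus U}=1-I_U$ are examples.

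\begin{prop}[Closure properties]\label{prop:closure}
The $\nu$-differences are uniformly closed under addition, subtraction, minimum, and absolute value.
\end{prop}
\begin{proof}
If $g,h$ are tests then so is $g+h$, which handles addition and subtraction. The functions $\max(g,h)$ and $\min(g,h)$ are lsc, and their left-c.e.\ integrals add up to $\int(g+h)\,d\nu$, so they too are tests. Now use
\begin{align}
\min(g-h,\,g'-h')&=\min(g+h',\,g'+h)-(h+h'),\notag\\
|g-h|&=\max(g,h)-\min(g,h).\label{eqn:abs}
\end{align}
\end{proof}

\begin{prop}[Series at Schnorr random points]\label{prop:series}
Let $F_k$ be a computable sequence of $\nu$-differences such that $\sum_k\int|F_k|\,d\nu$ is a computable real. Then $\sum_k|F_k(y)|<\infty$ for all $y$ in $\SR^\nu$.

In particular, two $\nu$-differences which agree $\nu$-a.s.\ agree on $\SR^\nu$.
\end{prop}
\begin{proof}
By (\ref{eqn:abs}), write $|F_k|=g_k-h_k$ on $\SR^\nu$, for tests with $g_k\geq h_k$ everywhere. By (\ref{fact:approx}) and monotone convergence, we can search for a computable continuous $v_k$ with $0\leq v_k\leq h_k$ and with $\int(h_k-v_k)\,d\nu$ computable and less than $2^{-k}$. Each $g_k-v_k$ is non-negative and lsc, and hence so is $t=\sum_k(g_k-v_k)$. Further,
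\[
\int t\,d\nu=\sum_k\int|F_k|\,d\nu+\sum_k\int(h_k-v_k)\,d\nu
\]
is computable. So $t$ is a test, and $\sum_k|F_k(y)|\leq t(y)<\infty$ for $y$ in $\SR^\nu$.

If $F=G$ $\nu$-a.s., apply this to the constant sequence $F_k=F-G$.
\end{proof}

\section{The joint distribution and the likelihood}\label{sec:model}

By (\ref{fact:diff}), there are computable sequences of $L_1(p)$ Schnorr tests $g_\sigma,h_\sigma$ such that $p(\sigma\mid\cdot)=g_\sigma-h_\sigma$ $p$-a.s. By Proposition~\ref{prop:series}, this equation holds on $\SR^p$, whichever of the allowed versions was chosen. Hence the functions $p(\sigma\mid\cdot)$ form a computable sequence of $p$-differences. From this we derive the statements of \cite[Propositions 3.1, 3.5]{HWZ25}.

\begin{prop}[Computability of the joint distribution]\label{prop:joint}
The measure $\mu$ is computable.
\end{prop}
\begin{proof}
Let $V\subseteq\Omega$ be c.e.\ open and let $\tau$ be in $T$. Since $0\leq p(\tau\mid\cdot)\leq1$ $p$-a.s.,
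\[
\mu(V\times[\tau])=\int\min(I_V,\,p(\tau\mid\cdot))\,dp=\int\min(I_V+h_\tau,\,g_\tau)\,dp-\int h_\tau\,dp,
\]
and this is uniformly left-c.e.\ by (\ref{fact:int}). A finite union $\bigcup_i V_i\times[\sigma_i]$ of such rectangles is the disjoint union of the rectangles $(\bigcup_{\sigma_i\preceq\tau}V_i)\times[\tau]$, where $\tau$ ranges over the strings in $T$ of length $\max_i|\sigma_i|$. So its measure is uniformly left-c.e.\ too. Every c.e.\ open in $\Omega\times\X$ is an effective increasing union of these finite unions.
\end{proof}

\begin{prop}[The likelihood at Schnorr random parameters]\label{prop:likelihood}
If $\theta$ is in $\SR^p$, then $p(\cdot\mid\theta)$ is a probability measure on $\X$.
\end{prop}
\begin{proof}
We must check that $\sigma\mapsto p(\sigma\mid\theta)$ is one at the root, non-negative, and additive over immediate successors. The equations $p(\X\mid\cdot)=1$ and $\min(p(\sigma\mid\cdot),0)=0$ hold $p$-a.s., and so by Proposition~\ref{prop:series} they hold at $\theta$. For additivity, fix $\sigma$ and put
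\[
R_m=p(\sigma\mid\cdot)-\sum_{i<m,\;\sigma^\frown i\in T}p(\sigma^\frown i\mid\cdot).
\]
The reals $\int|R_m|\,dp$ are uniformly computable, and they tend to zero by dominated convergence. Compute $m_0<m_1<\cdots$ with $\int|R_{m_k}|\,dp<2^{-k}$. Then $R_{m_k}(\theta)\to0$ by Proposition~\ref{prop:series}. As the terms $p(\sigma^\frown i\mid\theta)$ are non-negative, their sum is $p(\sigma\mid\theta)$.
\end{proof}

\section{Mutually singular measures}\label{sec:singular}

Say that a path $x$ \emph{escapes} a set $W\subseteq T$ if $x_n$ is in $W$ for only finitely many $n$.

\begin{prop}[A computable set which controls the ratio]\label{prop:singular}
Let $a,b$ be mutually singular finite Borel measures on $\X$, with $a(\sigma)$ and $b(\sigma)$ uniformly computable. Then there is a computable $W\subseteq T$ such that:
\begin{enumerate}[leftmargin=*]
\item\label{prop:singular:1} $\sum_{\sigma\in W}b(\sigma)$ is a computable real.
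\item\label{prop:singular:2} If $x$ escapes $W$, then $b(x_n)>0$ for all large $n$, and $a(x_n)/b(x_n)\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
For each $k$ there is a finite union of cylinders $E_k$ with
\[
a(E_k)<4^{-k},\qquad b(\X\setminus E_k)<2^{-k}.
\]
Indeed, $b$ is carried by an $a$-null set. Cover that set by an open set of $a$-measure less than $4^{-k}$, and keep finitely many of its cylinders. Since both inequalities are c.e.\ conditions, we can find $E_k$ by search. Compute $n_0<n_1<\cdots$ such that the strings defining $E_k$ have length at most $n_k$, and let $T_k=\{\sigma\in T:n_k\leq|\sigma|<n_{k+1}\}$.

Fix a computable injection $\sigma\mapsto\#\sigma$ from $T$ into the positive integers. Each $\sigma$ in $T_k$ satisfies at least one of the c.e.\ conditions
\begin{equation}\label{eqn:mark}
b(\sigma)<2^k a(\sigma)+2^{-k-\#\sigma},\qquad\qquad b(\sigma)>2^k a(\sigma).
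\end{equation}
Wait until one of them is verified, and \emph{mark} $\sigma$ if it is the left one. Let $W_k$ consist of the marked strings in $T_k$ with no marked proper initial segment in $T_k$. Being marked is decidable, so $W=\bigcup_k W_k$ is computable.

For (\ref{prop:singular:1}), let $w_k=\sum_{\sigma\in W_k}b(\sigma)$. The cylinders $[\sigma]$ for $\sigma$ in $W_k$ are pairwise disjoint, and each lies either outside $E_k$ or inside it. Applying the left inequality of (\ref{eqn:mark}) to those inside, we get
\[
w_k\leq b(\X\setminus E_k)+2^k a(E_k)+2^{-k}<3\cdot2^{-k}.
\]
Moreover, $w_k$ is left-c.e. So is $b(\X)-w_k$, since it is the sum of $b(\tau)$ over the $\tau$ in $T$ of length $n_{k+1}$ with no initial segment in $W_k$. Hence $w_k$ is computable, uniformly in $k$, and therefore $\sum_k w_k$ is computable.

For (\ref{prop:singular:2}), suppose that $x$ escapes $W$. For all large $k$, no initial segment of $x$ in $T_k$ is marked, since the shortest one would be in $W_k$. For these $k$, the right inequality of (\ref{eqn:mark}) gives $b(x_n)>2^k a(x_n)\geq0$ whenever $n_k\leq n<n_{k+1}$.
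\end{proof}

\section{Proof of Theorem~\ref{thm:doob}}\label{sec:proof}

\begin{proof}
Fix a parameter $\theta$ and a c.e.\ open $U\subseteq\Omega$ with $p(U)$ computable. Let $A$ be whichever of $U$ and $\Omega\setminus U$ contains $\theta$, and define measures on $\X$ by
\[
a(B)=\mu((\Omega\setminus A)\times B),\qquad b(B)=\mu(A\times B).
\]
They are mutually singular, since the hypothesis on $f$ gives $a(f^{-1}(A))=0$ and $b(\X\setminus f^{-1}(A))=0$. For $\sigma$ in $T$, put
\[
F_\sigma=\min(I_{A\times\X},\,I_{\Omega\times[\sigma]}),\qquad G_\sigma=\min(I_A,\,p(\sigma\mid\cdot)).
\]
The c.e.\ opens $U\times\X$ and $\Omega\times[\sigma]$ have the uniformly computable $\mu$-measures $p(U)$ and $\int p(\sigma\mid\cdot)\,dp$. So by Proposition~\ref{prop:closure}, the $F_\sigma$ form a computable sequence of $\mu$-differences, and the $G_\sigma$ form a computable sequence of $p$-differences. They are almost surely non-negative, and
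\begin{equation}\label{eqn:twoways}
\int F_\sigma\,d\mu=b(\sigma)=\int G_\sigma\,dp.
\end{equation}
In particular $b(\sigma)$ is uniformly computable, and hence so is $a(\sigma)=\mu(\Omega\times[\sigma])-b(\sigma)$.

Take $W$ from Proposition~\ref{prop:singular}. If $x$ escapes $W$, then by (\ref{eqn:post})
\[
p(A\mid x_n)=\frac{b(x_n)}{a(x_n)+b(x_n)}\to1,\qquad p(\Omega\setminus A\mid x_n)=\frac{a(x_n)}{a(x_n)+b(x_n)}\to0,
\]
so that $p(U\mid x_n)\to I_U(\theta)$ for either choice of $A$. Further, by (\ref{eqn:twoways}) and Proposition~\ref{prop:singular}(\ref{prop:singular:1}), Proposition~\ref{prop:series} applies to both $(F_\sigma)_{\sigma\in W}$ and $(G_\sigma)_{\sigma\in W}$.

For (\ref{thm:doob:pairs}), suppose that $(\theta,x)$ is in $\SR^\mu$. Since $\theta$ is in $A$,
\[
\sum_{\sigma\in W}I_{[\sigma]}(x)=\sum_{\sigma\in W}F_\sigma(\theta,x)<\infty,
\]
which says that $x$ escapes $W$.

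For (\ref{thm:doob:param}), suppose that $\theta$ is in $\SR^p$. Then $p(\cdot\mid\theta)$ is a probability measure by Proposition~\ref{prop:likelihood}. Since $\theta$ is in $A$,
\[
\sum_{\sigma\in W}p(\sigma\mid\theta)=\sum_{\sigma\in W}G_\sigma(\theta)<\infty.
\]
By the Borel--Cantelli Lemma, $p(\cdot\mid\theta)$-almost every $x$ escapes $W$.
\end{proof}

Because the hypothesis on $f$ is classical, it can be verified by classical means.

\begin{rmk}[Identifiability]
Let $\X=\mathbb{N}^{\mathbb{N}}$, and let $p(\cdot\mid\theta)$ be the law of independent draws from a probability vector $h(\theta)$, where $h:\Omega\to[0,1]^{\mathbb{N}}$ is injective and computable continuous. Like any Borel injection between Polish spaces, $h$ has a Borel left inverse $r$ (\cite[Corollary 15.2]{Kec95}). Let $\ell(x)$ be the vector of upper limiting relative frequencies of the digits of $x$. By the Strong Law of Large Numbers, $\ell(x)=h(\theta)$ $\mu$-a.s. So Theorem~\ref{thm:doob} applies with $f=r\circ\ell$. This includes the result on effective identifiability in \cite[Proposition 1.11]{HWZ25}.
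\end{rmk}

\begin{thebibliography}{BGHRS11}

\bibitem[BC72]{BC72}
E.~Bishop and H.~Cheng.
\newblock \emph{Constructive Measure Theory}.
\newblock Memoirs of the American Mathematical Society 116, 1972.

\bibitem[BGHRS11]{BGHRS11}
L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas, and A.~Shen.
\newblock Algorithmic tests and randomness with respect to a class of measures.
\newblock \emph{Proceedings of the Steklov Institute of Mathematics}, 274:34--89, 2011. Cited from arXiv:1103.1529.

\bibitem[DF86]{DF86}
P.~Diaconis and D.~Freedman.
\newblock On the consistency of Bayes estimates.
\newblock \emph{Annals of Statistics}, 14:1--26, 1986.

\bibitem[DG04]{DG04}
R.~G. Downey and E.~J. Griffiths.
\newblock Schnorr randomness.
\newblock \emph{Journal of Symbolic Logic}, 69:533--554, 2004.

\bibitem[Doo49]{Doo49}
J.~L. Doob.
\newblock Application of the theory of martingales.
\newblock In \emph{Le calcul des probabilit\'es et ses applications}, pages 23--27. CNRS, Paris, 1949.

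\bibitem[Fre65]{Fre65}
D.~Freedman.
\newblock On the asymptotic behavior of Bayes estimates in the discrete case II.
\newblock \emph{Annals of Mathematical Statistics}, 36:454--456, 1965.

\bibitem[HR09]{HR09}
M.~Hoyrup and C.~Rojas.
\newblock Computability of probability measures and Martin-L\"of randomness over metric spaces.
\newblock \emph{Information and Computation}, 207:830--847, 2009.

\bibitem[HWZ24]{HWZ24}
S.~M. Huttegger, S.~Walsh, and F.~Zaffora Blando.
\newblock Algorithmic randomness, effective disintegrations, and rates of convergence to the truth.
\newblock arXiv:2403.19978, 2024.

\bibitem[HWZ25]{HWZ25}
S.~M. Huttegger, S.~Walsh, and F.~Zaffora Blando.
\newblock Schnorr randomness and effective Bayesian consistency and inconsistency.
\newblock arXiv:2501.11210, 2025.

\bibitem[Kec95]{Kec95}
A.~S. Kechris.
\newblock \emph{Classical Descriptive Set Theory}.
\newblock Springer, New York, 1995.

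\bibitem[Miy13]{Miy13}
K.~Miyabe.
\newblock $L^1$-computability, layerwise computability and Solovay reducibility.
\newblock \emph{Computability}, 2:15--29, 2013.

\bibitem[PRS14]{PRS14}
N.~Pathak, C.~Rojas, and S.~G. Simpson.
\newblock Schnorr randomness and the Lebesgue differentiation theorem.
\newblock \emph{Proceedings of the American Mathematical Society}, 142:335--349, 2014.

\bibitem[Rut13]{Rut13}
J.~Rute.
\newblock \emph{Topics in Algorithmic Randomness and Computable Analysis}.
\newblock PhD thesis, Carnegie Mellon University, 2013.

\bibitem[Rut18]{Rut18}
J.~Rute.
\newblock On the close interaction between algorithmic randomness and constructive/computable measure theory.
\newblock arXiv:1812.03375, 2018.

\bibitem[Tak11]{Tak11}
H.~Takahashi.
\newblock Algorithmic randomness and monotone complexity on product space.
\newblock \emph{Information and Computation}, 209:183--197, 2011.

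\bibitem[Tak23]{Tak23}
H.~Takahashi.
\newblock Bayesian definition of random sequences with respect to conditional probabilities.
\newblock \emph{Information and Computation}, 292:105041, 2023.

\bibitem[Vil39]{Vil39}
J.~Ville.
\newblock \emph{\'Etude critique de la notion de collectif}.
\newblock Gauthier-Villars, Paris, 1939.

\end{thebibliography}

\end{document}
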